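\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spec}{spec}
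\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[Mixed Lebesgue classes and norms]{Mixed Lebesgue classes and norms of
constructible functions in polynomially bounded structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a polynomially bounded o-minimal expansion of the real field, and let
$f_1,\ldots,f_k$ be polynomials in definable functions on $E\times\RR^n$, their
logarithms and their powers. We show that every mixed Lebesgue norm of
$\prod_i|f_i(x,\cdot)|^{a_i}$, where $a_i\geq0$, is comparable to a weighted
supremum. The weights do not depend on the exponents, and the comparison is
uniform in $x$ and stays uniform across the critical exponents. The exponents
for which the norm is finite form an intersection of half-spaces, selected from
a finite list by the nonvanishing of functions of $x$ of the same kind as the
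$f_i$. This contains the theorem of Cluckers and Miller on diagrams of Lebesgue
classes, and it extends that theorem to exactly those o-minimal expansions of the
real field in which it can hold.
\end{abstract}

\maketitle

\section*{Introduction}

Two questions can be asked about a family of functions $f(x,\cdot)$ and the scale
of Lebesgue norms: which of the norms are finite, and how large are they? For a
measurable family, H\"older's inequality gives convexity in $1/p$ and little
else can be said. This paper answers both questions for families built from tame
functions, their logarithms and their powers.

Such functions arise as integrals and volumes in globally subanalytic geometry,
by the work of Lion and Rolin \cite{LR} and of Comte, Lion and Rolin \cite{CLR}.
Cluckers and Miller named the polynomials in globally subanalytic functions and
their logarithms \emph{constructible}, proved that integration preserves them
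\cite{CM1}, and studied their loci of integrability \cite{CM2}. In
\cite[Theorem 1.2]{CM3} they answered the first question. If $f$ and $\mu$ are
constructible and $q>0$, then the set of $p$ for which
$f(x,\cdot)\in L^p(|\mu(x,y)|^q\,dy)$ is one of finitely many open intervals,
whose finite endpoints lie in $\QQ+\QQ q$, and the set of $x$ for which it
contains a given interval is the zero locus of a constructible function.

The integration theory has since been extended to oscillatory factors by
Cluckers, Comte, Miller, Rolin and Servi \cite{CCMRS}, and to real and complex
powers by Cluckers, Comte, Rolin and Servi \cite{CCRS}. These results do not
answer the second question, because $|f|^p$ generally lies outside the classes
concerned. Buggenhout, Stout and Vandebrouck \cite{BSV} recently answered it for
$p=\infty$, proving a conjecture of Adiceam and Cluckers. They show that the
supremum of a fiberwise bounded power-constructible function is comparable to
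$\max_l|g_l(x)|$ for finitely many power-constructible $g_l$, and that for real
powers the $g_l$ can be taken to be values of $f$ along subanalytic sections.
Their theorem has a nonarchimedean predecessor, due to Cluckers, Gordon and
Halupczok \cite{CGH}.

We go beyond \cite{CM3} and \cite{BSV} in three ways. First, we estimate all the
norms at once. A special case of Theorem \ref{thm:sup} says that for each
constructible $f$ there are a constructible $V\geq0$ and a constant $C$ such that
\begin{equation}\label{eq:intro}
C^{-1-1/p}\,\|f(x,\cdot)\|_{L^p}\;\leq\;\sup_y|f(x,y)|\,V(x,y)^{1/p}
\;\leq\;C^{1+1/p}\,\|f(x,\cdot)\|_{L^p}
\end{equation}
for all $x$ and all $p>0$, with no assumption of finiteness. Thus one function
$V$ records which norms are finite, how they degenerate with $x$, and how they
blow up at a critical exponent. Second, we allow a different Lebesgue exponent
in each variable. The intervals of \cite{CM3} then become polyhedral cones
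(Theorem \ref{thm:diagram}), and Besov and Triebel--Lizorkin classes are covered
as well. Third, we replace the subanalytic functions by the functions definable
in any polynomially bounded o-minimal structure. Polynomial boundedness is
necessary. We do not treat the oscillatory factors of \cite{CCMRS}.

The proofs in \cite{CM3} and \cite{BSV} control cancellation through
rectilinearization and Noetherian properties of convergent power series.
Rectilinearization permutes the variables, which mixed norms do not tolerate, and
in our setting there are no power series. We use linear differential equations
instead. In a logarithmic coordinate, a constructible function is the first
component of a solution of a system with bounded, almost constant coefficients,
and the system can be chosen so that this component controls all the others. The
ingredients are the preparation theorem of van den Dries and Speissegger
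\cite{DS}, a differential form of Arnoldi's reduction to Hessenberg form
\cite{Arn}, and Levinson's method of asymptotic integration \cite{Lev}. The idea
of testing an exponential polynomial at finitely many definable points is taken
from \cite{CGH} and \cite{BSV}; see also the proof of \cite[Theorem 1.4]{CM3}.

\section{The Main Results}\label{s:main}

This section states the three main theorems, after fixing the setting.

\begin{notation}
Let $\cR$ be a polynomially bounded o-minimal expansion of the real field.
``Definable'' means definable in $\cR$ with parameters, and $\CC$ is identified
with $\RR^2$. Let $K_0$ be the field of all $r\in\RR$ for which $z\mapsto z^r$ is
definable on $(0,\infty)$. Fix a field $\KK$ with $K_0\subset\KK\subset\CC$ that
is stable under conjugation, and put $K=\KK\cap\RR$. We write
$\NN=\{0,1,2,\ldots\}$. In powers of absolute values and of weights we use the
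convention
\[
0^0=0,
\]
so that $|f|^0$ is the characteristic function of $\{f\neq0\}$.
\end{notation}

For a definable set $D$, let $\cC(D)$ be the algebra generated by the definable
functions $D\to\RR$ and the functions $\log h$ and $h^\alpha$, where
$h:D\to(0,\infty)$ is definable and $\alpha\in\KK$. The scalars are real if
$\KK\subset\RR$ and complex otherwise. We call its members
\textbf{\emph{constructible}}. For $\cR=\RR_{\mathrm{an}}$ this is the class of
\cite{CM3} when $\KK=\QQ$, and the class of \cite{CCRS} in general. A
\textbf{\emph{weight}} is a function $h\log H$, where $h\geq0$ and $H\geq e$ are
definable. Constructible functions and weights can be composed on the right with
definable maps, extended by zero, and glued along finite definable partitions.

Let $u\in[0,\infty)^n$ and put $p_j=1/u_j\in(0,\infty]$. The
\textbf{\emph{mixed norm}} $\|F\|_{(u)}\in[0,\infty]$ of a Borel function
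$F:\RR^n\to[0,\infty]$ is obtained by taking the $L^{p_n}$ quasinorm in $y_n$,
then the $L^{p_{n-1}}$ quasinorm in $y_{n-1}$, and so on \cite{BP}.

Fix a definable set $E$ and $f_1,\ldots,f_k\in\cC(E\times\RR^n)$, with $k\geq1$.
For $\sigma=(a,u)\in[0,\infty)^{k+n}$, write $|\sigma|$ for the sum of its
coordinates, and define
\[
F_a=\prod_{i=1}^k|f_i|^{a_i},\qquad
\cN_\sigma(x)=\|F_a(x,\cdot)\|_{(u)},\qquad
\Sigma(x)=\{\sigma:\cN_\sigma(x)<\infty\}.
\]
An \textbf{\emph{admissible half-space}} is a set
\[
\sH=\{\sigma\in[0,\infty)^{k+n}:\lambda(\sigma)<0\ \text{ or }\
\lambda(\sigma)=\kappa(\sigma)=0\},
\]
where $\lambda$ is a linear form with coefficients in $K$, and $\kappa$ is a
linear form with coefficients in $\NN$ in which some $u_j$ has a nonzero
coefficient. It is a convex cone, and where all the $p_j$ are finite it is given
by the strict inequality $\lambda<0$.

\begin{theorem}[Diagrams of Mixed Lebesgue Classes]\label{thm:diagram}
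There are finitely many admissible half-spaces $\sH_l$ and functions
$g_l\in\cC(E)$ such that
\[
\Sigma(x)=\bigcap_{l\,:\,g_l(x)\neq0}\sH_l\qquad\text{for all }x\in E,
\]
the empty intersection being $[0,\infty)^{k+n}$. In particular, $\Sigma(x)$ takes
finitely many values, and for every $P\subset[0,\infty)^{k+n}$ the set
$\{x:P\subset\Sigma(x)\}$ is the zero locus of the constructible function
$\sum_{l:P\not\subset\sH_l}|g_l|^2$. If each $|f_i|$ is a weight, for instance
if each $f_i$ is definable, then the $g_l$ can be chosen definable.
\end{theorem}

The second theorem gives the size of the norms.

\begin{theorem}[Norms as Weighted Suprema]\label{thm:sup}
There are a constant $C\geq1$ and finitely many $n$-tuples
$(V_{l,1},\ldots,V_{l,n})$ of weights on $E\times\RR^n$ such that
\[
C^{-|\sigma|}\cN_\sigma(x)\;\leq\;
\max_l\,\sup_{y\in\RR^n}F_a(x,y)\prod_{j=1}^nV_{l,j}(x,y)^{u_j}
\;\leq\;C^{|\sigma|}\cN_\sigma(x)
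\]
for all $x\in E$ and all $\sigma=(a,u)\in[0,\infty)^{k+n}$.
\end{theorem}

The form $C^{|\sigma|}$ of the constant is dictated by the homogeneity
\begin{equation}\label{eq:hom}
\cN_{\tau\sigma}=(\cN_\sigma)^\tau\qquad(\tau>0),
\end{equation}
which the middle term shares. If one gives up uniformity in $\sigma$, the
supremum can be replaced by finitely many values.

\begin{theorem}[Definable Quadrature]\label{thm:quad}
There are finitely many definable maps $\eta_l:E\to\RR^n$ and weights $W_{l,j}$
on $E$ with the following property. For each $\sigma=(a,u)$ there is
$C_\sigma\geq1$ such that
\[
C_\sigma^{-1}\cN_\sigma(x)\;\leq\;
\max_l\,F_a(x,\eta_l(x))\prod_{j=1}^nW_{l,j}(x)^{u_j}
\;\leq\;C_\sigma\,\cN_\sigma(x)
\]
for all $x\in E$ with $\cN_\sigma(x)<\infty$.
\end{theorem}

For $\cR=\RR_{\mathrm{an}}$, $k=1$ and $u=0$, this is the essential-supremum form
of the main theorem of \cite{BSV}, with sections now available for complex powers
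too.

The paper proceeds as follows. Section \ref{s:prep} recasts the preparation
theorem in logarithmic coordinates. Section \ref{s:cor} derives consequences of
the main theorems, among them \cite[Theorem 1.2]{CM3}. Section \ref{s:ode}
attaches a differential system to each constructible function, and Section
\ref{s:size} estimates its solutions. Section \ref{s:proofs} proves the main
theorems. Section \ref{s:counter} shows that their hypotheses cannot be dropped.

\section{The Preparation Theorem and Logarithmic Charts}\label{s:prep}

We use $C^r$ cell decomposition \cite{vdD} freely, together with two facts about
polynomially bounded structures.

\begin{fact}[{\cite[Theorem 2.1]{DS}}]\label{fact:prep}
Let $h_1,\ldots,h_s$ be definable real functions on $D\subset E\times\RR$. Then
$D$ is a finite union of definable sets, on each of which
\[
h_j(x,y)=\beta_j(x)\,|y-\theta(x)|^{r_j}\,\upsilon_j(x,y),\qquad
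y\neq\theta(x),\qquad|\upsilon_j-1|<\tfrac12,
\]
for some $r_j\in K_0$ and definable functions $\theta,\beta_j,\upsilon_j$.
\end{fact}

\begin{fact}[{\cite[Proposition 5.2]{Mil1}}]\label{fact:asym}
Let $\psi:X\times(1,\infty)\to\RR$ be definable. Then $X$ has a finite definable
partition such that on each piece either every $\psi(x,\cdot)$ is eventually zero,
or $\psi(x,z)\sim\beta(x)z^r$ as $z\to\infty$, with $r\in K_0$ fixed and $\beta$
definable and nowhere zero.
\end{fact}

\begin{definitions}
A \textbf{\emph{chart}} with definable base $X\subset E$ is a map
\[
\gamma(x,t)=\xi(x)+b(x)e^{\zeta t},\qquad x\in X,\quad
t\in J_x:=[0,L(x)]\cap\RR,
\]
where $\zeta\in\{1,-1\}$, the functions $\xi$ and $b$ are definable, and $b$ has
no zero. We require either that $1\leq L<\infty$ and $e^L$ is definable (a
\textbf{\emph{bounded}} chart), or that $L\equiv\infty$ (an
\textbf{\emph{unbounded}} chart). The \textbf{\emph{depth}} is
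\[
d=d(x,t)=\min\{t,L(x)-t\}.
\]
A function of $(x,t)$ is \textbf{\emph{tame}} if it is a definable function of
$(x,e^t)$. Examples are $\gamma$, $e^d$, and $e^{rt}$ for $r\in K_0$. A
\textbf{\emph{subchart}} is a chart obtained by shrinking $X$ and the intervals
$J_x$, and translating $t$ by the logarithm of a definable function of $x$.
\end{definitions}

On a chart we regard a function of $(x,y)$ as a function of $(x,t)$ through
$y=\gamma(x,t)$, and a prime denotes $\partial/\partial t$. Unless otherwise
stated, the constants implied by $\lesssim$, $\approx$ and $O(\cdot)$ are
independent of $x$, $y$ and $t$.

\begin{lemma}\label{lem:charts}
Let finitely many definable real functions on $D\subset E\times\RR$ be given.
There are finitely many charts such that, for every $x$, the sets
$\gamma(x,J_x)$ lie in the fiber $D_x$ and cover all but finitely many of its
points, and such that on each chart each given function $h$ is $C^2$ in $t$ and
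either vanishes identically or satisfies
\[
|h|\approx\beta(x)e^{rt},\qquad|h'|\lesssim|h|,
\]
with $r\in K_0$ and $\beta>0$ definable.
\end{lemma}

\begin{proof}
By Fact \ref{fact:prep} and cell decomposition, we may assume that
$D_x=(\xi_1(x),\xi_2(x))$, that each $h$ is $C^2$, that $h$, $\partial_yh$ and
$\partial_y^2h$ have constant sign, and that $|h|\approx\beta(x)|y-\theta(x)|^r$
for each nonzero $h$. After partitioning the base and possibly reflecting $y$,
we have $\theta\leq\xi_1$.

Let $s$ be the distance from $y$ to the boundary of $D_x$. Since
$s\leq y-\theta$, we have $|h|\approx|h(x,y)|$ on $[y-s/2,y+s/2]$. On one half of
this interval $|\partial_yh|\geq|\partial_yh(x,y)|$, by monotonicity. Integrating
over that half gives
\begin{equation}\label{eq:logder}
s\,|\partial_yh|\lesssim|h|.
\end{equation}
Put $\ell=(\xi_2-\xi_1)/2\in(0,\infty]$ and $s_0=\xi_1-\theta$. The following
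ranges, in which $0<s<\infty$, cover $D_x$.
\begin{enumerate}
\item If $\ell<\infty$: $y=\xi_2-s$ with $s\leq\ell$. Here
$y-\theta\approx\xi_2-\theta$.
\item If $s_0>0$: $y=\xi_1+s$ with $s\leq\min\{s_0,\ell\}$. Here
$y-\theta\approx s_0$.
\item If $s_0\leq\ell$: $y=\xi_1+s$ with $s_0/e\leq s\leq\ell$. Here
$y-\theta\approx s$.
\end{enumerate}
If the last range is all of $(0,\infty)$, cut it at $s=1$. After a further
partition of the base, each range becomes a chart on writing
$s=s_1(x)e^{\pm t}$, where $s_1$ is a finite nonzero endpoint of the range. Then
$|h|$ has the stated size, and \eqref{eq:logder} says that $|h'|\lesssim|h|$.
\end{proof}

\begin{lemma}\label{lem:decay}
Fix a chart.
\begin{enumerate}
\item A bounded tame function that tends to $0$ as $d\to\infty$, uniformly in
$(x,t)$, is $O(e^{-\delta d})$ for some $\delta>0$.
\item Let finitely many bounded tame functions $\psi$ be given, each $C^1$ in
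$t$. The chart is covered by finitely many subcharts, on each of which
$\psi'=O(e^{-\delta d})$ for $d\geq1$. Here $\delta>0$, and $d$ is the depth in
the subchart.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The supremum of the absolute value of the function over $\{e^d\geq z\}$,
taken to be $0$ if this set is empty, is a definable function of $z$ with limit
$0$. By Fact \ref{fact:asym} it is $O(z^{-\delta})$.

(2) We may assume that each $\psi$ is real. Cell decomposition in the variables
$(x,e^t)$ cuts $J_x$ into intervals, inside which $\psi'$ is monotone and of
constant sign. Enlarge those of length less than $1$ to subintervals of $J_x$ of
length $1$; on these there is nothing to prove. On the closures of the others,
$|\psi'|\,d\leq2\sup|\psi|$. Apply (1) to the function equal to $\psi'$ where
$d\geq1$ and to $0$ elsewhere.
\end{proof}

\section{Consequences of the Main Theorems}\label{s:cor}

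The results of this section are not used later. For $f,\mu\in\cC(E\times\RR^n)$
and $q>0$, let $\LC(f,|\mu|^q,x)$ be the set of $p\in(0,\infty]$ such that
$f(x,\cdot)\in L^p(|\mu(x,y)|^q\,dy)$. As in \cite{CM3}, $\infty$ is regarded as
an isolated point of $(0,\infty]$. Functions on smaller domains are handled by
extending them by zero.

\begin{corollary}\label{cor:CM}
For each $q>0$, the sets $\LC(f,|\mu|^q,x)$ with $x\in E$ form a finite family of
open intervals with endpoints in $(K+Kq)\cup\{\infty\}$, whose cardinality is
bounded independently of $q$. For each $I\subset(0,\infty]$, the set
$\{x:I\subset\LC(f,|\mu|^q,x)\}$ is the zero locus of a constructible function,
taken from a finite list independent of $I$ and $q$. This function can be chosen
definable if $f$ and $\mu$ are definable.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:diagram} to $(f_1,f_2)=(f,\mu)$. For
$\sigma=(1,q/p,1/p,\ldots,1/p)$, the norm of $f(x,\cdot)$ in $L^p(|\mu|^q\,dy)$
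is $\cN_\sigma(x)$; when $p=\infty$ this uses $0^0=0$. Since $\sigma$ is affine
in $1/p$ and $\Sigma(x)$ is convex, $\LC(f,|\mu|^q,x)$ is an interval. For
$p<\infty$, the condition $\sigma\in\sH_l$ reads
$\alpha_lp+\beta_lq+\gamma_l<0$ with $\alpha_l,\beta_l,\gamma_l\in K$. All the
claims follow.
\end{proof}

Theorem 1.2 of \cite{CM3} is the case $\cR=\RR_{\mathrm{an}}$, $\KK=\QQ$. In that
case the uniformity in $q$ is implicit in \cite[Section 7]{CM3}.

\begin{corollary}
There are a constructible function $V\geq0$ and a constant $C$ such that, for all
$x\in E$ and $a\in[0,\infty)^k$,
\[
C^{-1-|a|}\int_{\RR^n}F_a(x,y)\,dy\;\leq\;\sup_yF_a(x,y)V(x,y)
\;\leq\;C^{1+|a|}\int_{\RR^n}F_a(x,y)\,dy.
\]
\end{corollary}

\begin{proof}
Take $u=(1,\ldots,1)$ and $V=\sum_l\prod_jV_{l,j}$ in Theorem \ref{thm:sup}.
\end{proof}

Taking $k=1$ and $a=p$, and extracting $p$-th roots, gives \eqref{eq:intro}. The
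next corollary concerns the Besov spaces $B^s_{p,r}(\RR^n)$ and the
Triebel--Lizorkin spaces $F^s_{p,r}(\RR^n)$.

\begin{corollary}
Let $f\in\cC(E\times\RR^n)$ and let $M$ be a positive integer. The set
\[
\mathfrak B(x)=\{(s,1/p,1/r)\in(0,M)\times[0,1]^2:
f(x,\cdot)\in B^s_{p,r}(\RR^n)\}
\]
takes finitely many values. Each of them is convex and is a finite Boolean
combination of affine half-spaces defined over $K$. For every $P$ contained in
$(0,M)\times[0,1]^2$, the set $\{x:P\subset\mathfrak B(x)\}$ is the zero locus of
a constructible function. The same holds for $F^s_{p,r}(\RR^n)$ with $p<\infty$.
\end{corollary}

\begin{proof}
Let $\Delta_h^M$ be the $M$-th difference in $y$ with step $h\in\RR^n$. By
\cite[Theorem 1.116]{Tri}, in this range a function $f\in L^p$ belongs to
$B^s_{p,r}$, respectively $F^s_{p,r}$, if and only if
\[
\bigl\|\mathbf 1_{0<|h|<1}\,|h|^{-s-n/r}\Delta^M_hf\bigr\|_{L^r_hL^p_y},
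\quad\text{respectively}\quad
\bigl\|\mathbf 1_{|h|<t<1}\,t^{-s-n-1/r}\Delta^M_hf\bigr\|_{L^p_yL^r_tL^1_h},
\]
is finite. These two quantities, and also $\|f\|_{L^p}$, have the form
$\cN_\sigma(x)$, where $\sigma$ is an affine function of $(s,1/p,1/r)$ with
integer coefficients. Apply Theorem \ref{thm:diagram}.
\end{proof}

\section{Differential Systems for Constructible Functions}\label{s:ode}

This section proves the following proposition, which is the key step of the
paper. Rows and columns of matrices are numbered from $0$.

\begin{proposition}\label{prop:ode}
Let $f_1,\ldots,f_k\in\cC(E\times\RR)$. There are a finite set $R\subset\KK$, a
number $\delta>0$, and finitely many charts that cover all but finitely many
points of each fiber of $E\times\RR$, with the following property. On each chart,
each $f_i$ is the component $w_0$ of a vector function $w=w^{(i)}$ that is $C^1$
in $t$ and satisfies $w'=Bw$, where $B=B(x,t)$ is continuous in $t$ and:
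\begin{enumerate}
\item $B$ is bounded, $B_{j,j+1}=1$, and $B_{j,l}=0$ for $l>j+1$;
\item $B(x,t)=B_*(x)+O(e^{-\delta d})$, where $B_*$ is bounded and
$\spec B_*(x)\subset R$.
\end{enumerate}
\end{proposition}

\begin{proof}
We describe the construction for one function $f$. For several functions, each
decomposition below is applied to the data of all of them together.

\emph{Step 1: a moving frame.} Write $f=cv$, where $c$ is a definable row vector
and $v$ is the column of all products
$\prod_\nu h_\nu^{\alpha_\nu}(\log h_\nu)^{s_\nu}$. Here the $h_\nu$ are finitely
many positive definable functions, $\alpha$ runs over a finite set of tuples from
$\KK$, and $s$ runs over all tuples from $\NN$ whose sum is at most some bound.
Order the entries of $v$ by this sum. Wherever the $h_\nu$ are differentiable in
$y$,
\[
\partial_yv=Av,\qquad A=\sum_\nu\frac{\partial_yh_\nu}{h_\nu}\,A_\nu,
\]
where the $A_\nu$ are constant lower triangular matrices with entries in $\KK$.

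For a row vector $\phi$ put $\nabla\phi=\partial_y\phi+\phi A$, and let
$c_j=\nabla^jc$. After a cell decomposition, and discarding the cells with finite
fibers, we work on a cell where $c$ and the $h_\nu$ are sufficiently
differentiable, and where the least $m$ such that $c_m(x,y)$ lies in the span of
$c_0(x,y),\ldots,c_{m-1}(x,y)$ is constant. It is at most the length of $v$. If
$m=0$, then $f=0$ and we use the scalar system $B=0$. Otherwise the Gram--Schmidt
process gives definable orthonormal rows $U_0,\ldots,U_{m-1}$ and definable
functions $\Delta_j>0$ with
\[
c_j-\Delta_jU_j\in\operatorname{span}(c_0,\ldots,c_{j-1}).
\]
By the Leibniz rule, for $j<m-1$ the row $\nabla U_j$ is a combination of
$U_0,\ldots,U_{j+1}$ in which $U_{j+1}$ has coefficient $\Delta_{j+1}/\Delta_j$,
and $\nabla U_{m-1}$ is a combination of $U_0,\ldots,U_{m-1}$. Let $U$ be the
matrix with rows $U_j$.

\emph{Step 2: the system.} Apply Lemma \ref{lem:charts} to the $h_\nu$, the
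$\Delta_j$, and the real and imaginary parts of the entries of $U$. On a
resulting chart $\gamma$, the matrices $U$, $U'$ and
$\widetilde A:=\gamma'A=\sum_\nu(h_\nu'/h_\nu)A_\nu$ are bounded. Put
$S_j=(\gamma')^j\Delta_j$ and $S=\diag(S_j)$. By Step 1,
\begin{equation}\label{eq:frame}
U'+U\widetilde A=\Gamma U,\qquad\Gamma_{j,j+1}=S_{j+1}/S_j,\qquad
\Gamma_{j,l}=0\quad(l>j+1),
\end{equation}
where $\Gamma=(U'+U\widetilde A)U^*$ is bounded. Define $w=SUv$. Then $w_0=cv=f$,
and $w'=Bw$ with
\[
B=S'S^{-1}+S\Gamma S^{-1}=S\,(S'S^{-1}+\Gamma)\,S^{-1}.
\]
The diagonal matrix $S'S^{-1}$ is bounded by Lemma \ref{lem:charts}. The $(j,l)$
entry of $S\Gamma S^{-1}$ is $\Gamma_{j,l}S_j/S_l$. It equals $1$ for $l=j+1$ and
$0$ for $l>j+1$. It is bounded for $l\leq j$, because then
$S_j/S_l=\Gamma_{l,l+1}\cdots\Gamma_{j-1,j}$. This proves (1).

\emph{Step 3: the limiting spectrum.} On the chart we have
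$h_\nu\approx\beta_\nu(x)e^{r_\nu t}$ and
$|S_j|\approx\widetilde\beta_j(x)e^{q_jt}$, with $r_\nu,q_j\in K_0$. Apply Lemma
\ref{lem:decay}(2) to the entries of $U$ and $B$, and to the quotients
$h_\nu/(\beta_\nu e^{r_\nu t})$ and $|S_j|/(\widetilde\beta_je^{q_jt})$. On each
resulting subchart, $B'=O(e^{-\delta d})$ for $d\geq1$, and uniformly as
$d\to\infty$,
\[
U'\to0,\qquad\widetilde A\to A_\infty:=\sum_\nu r_\nu A_\nu,\qquad
S'S^{-1}\to Q:=\diag(q_j).
\]
Moreover, $|\Gamma_{j,j+1}|$ is bounded and is comparable to a function of $x$
times $e^{(q_{j+1}-q_j)t}$. Comparing its values at $t$ and at $t\pm d$ gives
$\Gamma_{j,j+1}=O(e^{-|q_{j+1}-q_j|d})$.

Let $R$ consist of $0$ and the sums $q_j+\alpha$ with $\alpha\in\spec A_\infty$.
Since $A_\infty$ is triangular, $R\subset\KK$. Consider a sequence of points
$(x,t)$ along which $d\to\infty$ and $(U,\Gamma,B)$ converges, say to
$(U_\infty,\Gamma_\infty,B_\infty)$. By \eqref{eq:frame},
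$U_\infty A_\infty=\Gamma_\infty U_\infty$. The rows of $U_\infty$ are
orthonormal, so $\spec\Gamma_\infty\subset\spec A_\infty$. The $(j,j+1)$ entry of
$\Gamma_\infty$ vanishes whenever $q_j\neq q_{j+1}$. Hence $\Gamma_\infty$ is
block lower triangular, with $Q$ scalar on each diagonal block, and
$\spec(Q+\Gamma_\infty)\subset R$. Since $B$ and $S'S^{-1}+\Gamma$ have the same
characteristic polynomial, $\spec B_\infty\subset R$.

Let $\mathcal B$ be the nonempty compact semialgebraic set of $m\times m$
matrices with spectrum in $R$ and norm at most $\sup|B|$. We have shown that the
tame function $\dist(B,\mathcal B)$ tends to $0$ uniformly as $d\to\infty$. By
Lemma \ref{lem:decay}(1) it is $O(e^{-\delta d})$, after decreasing $\delta$.
Integrating the bound on $B'$ gives $B(x,t)-B(x,L/2)=O(e^{-\delta d})$, where
$B(x,L/2)$ means $\lim_{t\to\infty}B(x,t)$ on an unbounded chart. So (2) holds if
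$B_*(x)$ is a point of $\mathcal B$ nearest to $B(x,L/2)$. Finally, take the
union of the sets $R$ and the least $\delta$ over all charts.
\end{proof}

\section{The Size of Constructible Functions on a Chart}\label{s:size}

Throughout this section we fix a chart from Proposition \ref{prop:ode}, with base
$X$, and let $m$ be the largest size of its $k$ systems. Since $B$ is bounded,
for each $x$ either $w^{(i)}$ vanishes identically or $\log|w^{(i)}|$ is
Lipschitz in $t$, with a constant independent of $x$. Clearly
$|f_i|\leq|w^{(i)}|$. The first lemma is a converse.

\begin{lemma}\label{lem:local}
There are an integer $N\geq3km$ and $\delta_0\in(0,1/2)$ with the following
property. For all $x\in X$ and $t\in J_x$, there is an integer $j$ with
$|j|\leq N$ such that $t_*=t+j/N$ lies in $J_x$ and
\[
|f_i|\geq\delta_0|w^{(i)}|\quad\text{on }J_x\cap[t_*-\delta_0,t_*+\delta_0],
\qquad i=1,\ldots,k.
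\]
\end{lemma}

\begin{proof}
Let $\epsilon=\pm1/N$, with the sign chosen so that $t+km\epsilon\in J_x$. Fix
$i$, write $w=w^{(i)}$, and put
$\widetilde w_j(\tau)=\epsilon^jw_j(t+\epsilon\tau)$ for $0\leq\tau\leq km$. The
system satisfied by $\widetilde w$ has entries $\epsilon^{1+j-l}B_{j,l}$. By
Proposition \ref{prop:ode}(1), these equal $1$ for $l=j+1$ and are $O(1/N)$
otherwise. Gronwall's inequality gives
\[
f_i(t+\epsilon\tau)=\sum_j\widetilde w_j(0)\frac{\tau^j}{j!}
+O\bigl(|\widetilde w(0)|/N\bigr),
\]
with a constant independent of $N$. The polynomial on the right has degree less
than $m$. By Lagrange interpolation, its modulus is at least
$\delta_1|\widetilde w(0)|$ at all but at most $m-1$ of the points
$\tau=0,1,\ldots,km$, where $\delta_1>0$ depends only on $k$ and $m$. Fix $N$ so
large that the error is at most $\delta_1|\widetilde w(0)|/2$.

One of these $km+1$ points is good for every $i$. At the corresponding point
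$t_*$ we have $|f_i(t_*)|\geq\frac12\delta_1N^{-m}|w^{(i)}(t)|$ for all $i$. Near
$t$ we have $|w^{(i)}|\approx|w^{(i)}(t)|$ and $|f_i'|\lesssim|w^{(i)}(t)|$, so
the lemma follows.
\end{proof}

\begin{lemma}\label{lem:global}
For all $x\in X$, $i\in\{1,\ldots,k\}$ and $\rho\in R$, there is a vector-valued
polynomial $P_{i,\rho}$ of degree less than $m$, either zero or without zeros,
such that
\[
|w^{(i)}(x,t)|\approx\sum_{\rho\in R}e^{t\re\rho}\,|P_{i,\rho}(t)|
\qquad\text{on }J_x.
\]
The polynomials depend on $x$, but the implied constants do not.
\end{lemma}

\begin{proof}
For a matrix of given size with spectrum in a given finite set, each spectral
projection is a fixed polynomial in the matrix. So the spectral projections
$\Pi_\rho$ of $B_*$ are bounded uniformly in $x$, and for every vector $v_0$,
\[
|e^{tB_*}v_0|\approx\sum_\rho e^{t\re\rho}\,
\bigl|e^{t(B_*-\rho)}\Pi_\rho v_0\bigr|.
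\]
The functions $e^{t(B_*-\rho)}\Pi_\rho v_0$ are polynomials of the required kind.
It therefore suffices to find $v_0$ with $|w|\approx|e^{tB_*}v_0|$.

The operator $\cL Y=B_*Y-YB_*$ on matrices has spectrum in $R-R$. Let $\Pi^-$,
$\Pi^0$ and $\Pi^+$ be its spectral projections for the eigenvalues of negative,
zero and positive real part. By the first sentence of the proof, there is
$\epsilon>0$ such that $|e^{\tau\cL}\Pi^\mp|\lesssim e^{-\epsilon|\tau|}$ for
$\pm\tau\geq0$, and $|e^{\tau\cL}\Pi^0|\lesssim(1+|\tau|)^{m^2}$ for all $\tau$.

Let $T$ be a large constant. If $L\leq2T$, take $v_0=w(0)$. Otherwise let
$I=[T,L-T]\cap\RR$, and for a matrix function $Y$ on $I$ put
\[
\mathcal TY(t)=\int_T^te^{(t-\tau)\cL}\Pi^-Y\,d\tau
+\int_{L/2}^te^{(t-\tau)\cL}\Pi^0Y\,d\tau
+\int_{L-T}^te^{(t-\tau)\cL}\Pi^+Y\,d\tau.
\]
If $Y$ is continuous and $|Y|\leq e^{-\delta d}$, then
$|\mathcal TY|\lesssim e^{-\delta T}$, with a constant independent of $T$. For
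the middle integral this holds because $d(\tau)=d(t)+|t-\tau|$ when $\tau$ lies
between $t$ and $L/2$. Also $(\mathcal TY)'=\cL\mathcal TY+Y$.

By Proposition \ref{prop:ode}(2), we can thus fix $T$, independently of $x$, so
that $Y\mapsto\mathcal T\bigl((B-B_*)(1+Y)\bigr)$ is a contraction of the set of
continuous $Y$ with $\sup_I|Y|\leq1/2$, in the operator norm. Its fixed point
satisfies
\[
(1+Y)'=B(1+Y)-(1+Y)B_*.
\]
Hence $(1+Y)e^{tB_*}$ is a fundamental matrix of the system, and
$w=(1+Y)e^{tB_*}v_0$ on $I$ for some $v_0$. This gives $|w|\approx|e^{tB_*}v_0|$
on $I$. On the remaining intervals, which have length $T$, both sides vary by
bounded factors.
\end{proof}

We make no claim about how the $P_{i,\rho}$ depend on $x$. The zero loci in
Theorem \ref{thm:diagram} come instead from the next lemma. Pairs $(r,s)$ are
ordered lexicographically.

\begin{lemma}\label{lem:order}
Suppose that the chart is unbounded, and let $f\in\cC(E\times\RR)$ and
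$(r,s)\in\RR\times\NN$. The set
\[
\{x\in X:f(x,\gamma(x,t))=o(e^{rt}t^s)\text{ as }t\to\infty\}
\]
is the zero locus of a member of $\cC(X)$. It is definable if $|f|$ is a weight.
\end{lemma}

\begin{proof}
In this proof, asymptotic relations are meant for each fixed $x$. We may pass to
the pieces of any finite definable partition of $X$. If $|f|$ is a weight, then
by Fact \ref{fact:asym} we may assume that $f$ is eventually zero, or that
$|f|\approx e^{r't}t^{s'}$ for large $t$ with $(r',s')$ independent of $x$. This
proves the last claim.

In general, write $f=cv$ as in Section \ref{s:ode}. By Fact \ref{fact:asym} we
may assume that $c=O(e^{Mt})$ and
$h_\nu=\beta_\nu(x)e^{r_\nu t}(1+\epsilon_\nu)$, where $\epsilon_\nu$ is tame and
$O(e^{-\delta t})$, and where $M$, $r_\nu\in K_0$ and $\delta>0$ are independent
of $x$. Replace $(1+\epsilon_\nu)^{\alpha}$ and $\log(1+\epsilon_\nu)$ by Taylor
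polynomials in $\epsilon_\nu$ of high degree. This gives a finite sum
\[
f=\sum_lg_l(x)\,e^{\alpha_lt}\,t^{s_l}\,\psi_l(x,t)+o(e^{rt}),
\]
with $g_l\in\cC(X)$, $\alpha_l\in\KK$, $s_l\in\NN$, and $\psi_l$ real and tame.
By moving factors $e^{qt}$ with $q\in K_0$ into the $\psi_l$, we arrange that any
two of the $\alpha_l$ are equal or incongruent modulo $K_0$.

After partitioning $X$, there are tame functions $\chi_j\sim e^{q_jt}$, with
distinct $q_j\in K_0$, such that for large $t$ each $\psi_l$ is a linear
combination of the $\chi_j$ whose coefficients are definable functions of $x$. To
see this, apply Fact \ref{fact:asym}, discard the $\psi_l$ that are eventually
zero, and normalize one of largest exponent to obtain $\chi_1$. Subtract definable
multiples of $\chi_1$ from the others to make them $o(\chi_1)$, and repeat with
this shorter list. Therefore
\[
f=\sum_{\alpha,j,s'}g_{\alpha,j,s'}(x)\,e^{\alpha t}\,t^{s'}\chi_j+o(e^{rt}),
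\qquad g_{\alpha,j,s'}\in\cC(X),
\]
where distinct pairs $(\alpha,j)$ give distinct numbers $\alpha+q_j$.

Let $g$ be the sum of the $|g_{\alpha,j,s'}|^2$ over all indices with
$(\re\alpha+q_j,s')\geq(r,s)$. If $g(x)=0$, then $f=o(e^{rt}t^s)$. If
$g(x)\neq0$, let $(r_*,s_*)\geq(r,s)$ be the largest pair $(\re\alpha+q_j,s')$
whose coefficient is nonzero at $x$. Then $e^{-r_*t}t^{-s_*}f$ is $o(1)$ plus a
nontrivial linear combination of distinct characters of $\RR$. Such a combination
has positive mean square, so it does not tend to $0$. Hence
$f\neq o(e^{rt}t^s)$.
\end{proof}

\section{Proofs of the Main Theorems}\label{s:proofs}

By \eqref{eq:hom}, it suffices to prove the theorems for $|\sigma|\leq1$, with a
constant independent of $\sigma$ in Theorem \ref{thm:sup}. (At $\sigma=0$ the two
quantities compared there lie in $\{0,1\}$, so they are equal if they are
comparable.) We assume $|\sigma|\leq1$ from now on. Then all $p_j\geq1$, and mixed
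norms satisfy the triangle inequality and Fatou's lemma. Implied constants are
now also independent of $\sigma$.

We first treat one chart, as in Section \ref{s:size}, so that $n=1$ and
$\sigma=(a,u)$ with $u=1/p$. Let $N$ be given by Lemma \ref{lem:local}. The
following computation is the reason why a single weight serves for all exponents.

\begin{lemma}\label{lem:model}
Let $1\leq L<\infty$ and $|\lambda|\leq\Lambda$, let $P_1,\ldots,P_k$ be
vector-valued polynomials of degree less than $m$, and put
$\Psi(t)=e^{\lambda t}\prod_i|P_i(t)|^{a_i}$ and $d=\min\{t,L-t\}$. Let
\[
\ell=\min\bigl\{L,\max\{1,1/|\lambda|\}\bigr\}.
\]
Let $\mathcal P$ be the set of points $j\ell/N$ if $\lambda\leq0$, or of points
$L-j\ell/N$ if $\lambda>0$, where $j=0,\ldots,N$. Then
\[
\|\Psi\|_{L^p(0,L)}\approx\sup_{[0,L]}\Psi\cdot(1+d)^u
\approx\max_{\mathcal P}\Psi\cdot(1+d)^u,
\]
with constants that depend only on $k$, $m$, $N$ and $\Lambda$.
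\end{lemma}

\begin{proof}
By the symmetry $t\mapsto L-t$ we may assume that $\lambda\leq0$. We may also
assume that no $P_i$ is zero. Put $M_i=\sup_{[0,\ell]}|P_i|$ and
$M=\prod_iM_i^{a_i}$. We show that all three quantities are comparable to
$M\ell^u$.

Since $\ell=L$ or $\ell\geq1/|\lambda|$, we have $e^{\lambda t}\leq e^{1-t/\ell}$
on $[0,L]$. Also $|P_i(t)|\lesssim M_i(1+t/\ell)^m$ for $t\geq0$. Therefore
\[
\Psi(t)\lesssim M(1+t/\ell)^me^{-t/\ell},\qquad1+d\leq\ell(1+t/\ell),
\]
and the three upper bounds follow.

On $[0,\ell]$ we have $e^{\lambda t}\gtrsim1$. At least $km$ points of
$\mathcal P$ lie in $[\ell/3,2\ell/3]$, and by Lagrange interpolation
$|P_i|\gtrsim M_i$ at all but at most $m-1$ of them. So this holds for every $i$
at one of these points, where moreover $d\geq\ell/3$. Since
$|P_i'|\lesssim M_i/\ell$ on $[0,\ell]$, we get $\Psi\gtrsim M$ on an interval of
length $\gtrsim\ell$ around that point. The three lower bounds follow.
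\end{proof}

\begin{notation}
For $x\in X$ and $t\in J_x$, put
\[
\cM(x)=\|F_a(x,\cdot)\|_{L^p(\gamma(x,J_x))},\qquad V=|\gamma'|\,(1+d),\qquad
G(x,t)=F_aV^u.
\]
Extend these functions by zero to all $x\in E$ and $t\in\RR$. Since
$1+d=\log(e\cdot e^d)$, the function $V$ is a weight in the variables $(x,e^t)$.
Let $\Theta=\{0,1/N,\ldots,1\}$ if the chart is bounded. If it is unbounded, let
$\Theta=\{0\}$ and read $0\cdot L$ as $0$.
\end{notation}

\begin{proposition}\label{prop:one}
The following statements hold.
\begin{enumerate}
\item $G(x,t)\lesssim\cM(x)$ for all $x$ and $t$.
\item For each $\sigma$ there are sets $Z_1,Z_2,\ldots\subset\RR$, independent of
$x$ and of cardinality $O(1)$, such that
\[
\cM(x)\lesssim\liminf_{\nu\to\infty}\ \max_{\theta\in\Theta,\ z\in Z_\nu}
G(x,\theta L(x)+z).
\]
\item For each $\sigma$ there is $C_\sigma$ such that, whenever $\cM(x)<\infty$,
\[
\cM(x)\leq C_\sigma\max_{\theta\in\Theta,\ |j|\leq N}G(x,\theta L(x)+j/N).
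\]
\item There are finitely many admissible half-spaces $\sH_\omega$ and functions
$g_\omega\in\cC(E)$ such that $\cM(x)<\infty$ if and only if
$\sigma\in\sH_\omega$ for all $\omega$ with $g_\omega(x)\neq0$. The $g_\omega$
can be chosen definable if each $|f_i|$ is a weight.
\end{enumerate}
\end{proposition}

\begin{proof}
On the chart, define
\[
\Phi=|\gamma'|^u\prod_i|w^{(i)}|^{a_i},\qquad\widehat G=\Phi\cdot(1+d)^u,
\]
and extend them by zero. If some $w^{(i)}(x,\cdot)$ is zero, then $\cM$, $G$ and
$\Phi$ vanish at $x$. Otherwise $\log\Phi$ and $\log\widehat G$ are uniformly
Lipschitz on $J_x$. By Lemma \ref{lem:local},
\begin{equation}\label{eq:sample}
G(x,t)\leq\widehat G(x,t)\lesssim\max_{|j|\leq N}G(x,t+j/N).
\end{equation}
By a change of variables, $\cM(x)$ is the norm in $L^p(J_x)$ of the function
$F_a|\gamma'|^u\leq\Phi$. By Lemma \ref{lem:local}, $\Phi(t)$ is at most a
constant times the norm of this function in $L^p(J_x\cap[t-2,t+2])$. Taking the
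$L^p$ norm in $t$ gives $\cM(x)\approx\|\Phi\|_{L^p(J_x)}$.

By Lemma \ref{lem:global}, $\Phi\approx\sum_{\rho\in R^k}\Psi_\rho$, where
\[
\Psi_\rho(t)=|b(x)|^u\,e^{\lambda_\rho t}\prod_i|P_{i,\rho_i}(t)|^{a_i},\qquad
\lambda_\rho=\sum_ia_i\re\rho_i+\zeta u.
\]
Consequently
\begin{equation}\label{eq:split}
\cM(x)\approx\sum_\rho\|\Psi_\rho\|_{L^p(J_x)},\qquad
\widehat G\approx\sum_\rho\Psi_\rho\cdot(1+d)^u.
\end{equation}
The numbers $\lambda_\rho$ are bounded and do not depend on $x$.

\emph{Bounded charts.} Apply Lemma \ref{lem:model} to each $\Psi_\rho$. With
\eqref{eq:split} it gives $\cM(x)\approx\sup_t\widehat G(x,t)$, and (1) follows.
In that lemma, either $\ell=L$ or $\ell=\max\{1,1/|\lambda_\rho|\}<\infty$. So
every point of $\mathcal P$ has the form $\theta L+z$, where $\theta\in\Theta$ and
$z$ lies in a set $Z$ of cardinality $O(1)$ that depends only on $\sigma$. Thus
\[
\cM(x)\lesssim\max_{\theta\in\Theta,\ z\in Z}\widehat G(x,\theta L+z).
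\]
By \eqref{eq:sample}, statement (2) holds with
$Z_\nu=\{z+j/N:z\in Z,\ |j|\leq N\}$. The Lipschitz property gives
$\widehat G(x,\theta L+z)\leq C_\sigma\widehat G(x,\theta L)$ for $z\in Z$, and
(3) follows from \eqref{eq:sample}. Since $\cM$ is finite, (4) holds with the
empty family.

\emph{Unbounded charts.} Apply Lemma \ref{lem:model} on $[0,\nu]$, for
$\nu=1,2,\ldots$. The depth of $t$ in this interval is at most $t$, with equality
when $\nu\geq2t$. Letting $\nu\to\infty$ gives (1). It also gives (2), by
\eqref{eq:sample}, because the sets $\mathcal P$ now depend only on $\sigma$ and
$\nu$.

For (3), suppose that $\cM(x)<\infty$. If $\lambda_\rho<0$, the sets $\mathcal P$
are bounded in terms of $\sigma$ alone, so
$\|\Psi_\rho\|_{L^p}\leq C_\sigma\widehat G(x,0)$. If $\lambda_\rho\geq0$ and
$\Psi_\rho\neq0$, then each $|P_{i,\rho_i}|$ is bounded below on $J_x$. The
finiteness of $\|\Psi_\rho\|_{L^p}$ then forces $\lambda_\rho=u=0$, and forces
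each $P_{i,\rho_i}$ with $a_i>0$ to be constant. In that case
$\|\Psi_\rho\|_{L^p}=\Psi_\rho(0)\lesssim\widehat G(x,0)$. So (3) follows from
\eqref{eq:split} and \eqref{eq:sample}.

For (4), let $\Omega=(\re R)\times\{0,\ldots,m-1\}\subset K\times\NN$. For
$\omega=((r_i,s_i))_i\in\Omega^k$, let $\sH_\omega$ be the admissible half-space
defined by the lexicographic inequality
\[
\Bigl(\sum_ia_ir_i+\zeta u,\ \sum_ia_is_i+u\Bigr)\leq(0,0).
\]
Let $g_\omega$ be the product over $i$ of the functions that Lemma
\ref{lem:order} attaches to $f_i$ and $(r_i,s_i)$, extended by zero off $X$. If
some $w^{(i)}(x,\cdot)$ is zero, then $\cM(x)=0$ and every $g_\omega(x)$
vanishes. Otherwise Lemma \ref{lem:global} gives
$\omega^*=((r_i^*,s_i^*))_i\in\Omega^k$ such that
$|w^{(i)}|\approx e^{r_i^*t}t^{s_i^*}$ for $t\geq1$, with constants depending on
$x$. Then $\Phi\in L^p(J_x)$ if and only if $\sigma\in\sH_{\omega^*}$. By Lemma
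\ref{lem:local}, $f_i=o(e^{rt}t^s)$ if and only if $|w^{(i)}|=o(e^{rt}t^s)$.
Hence $g_\omega(x)\neq0$ if and only if $(r_i,s_i)\leq(r_i^*,s_i^*)$ for all $i$.
These $\omega$ include $\omega^*$, and each of them satisfies
$\sH_\omega\supset\sH_{\omega^*}$ because $a_i\geq0$. This proves (4).
\end{proof}

All three theorems are proved by induction on $n$, for all $E$ and $k$ at once.
They are trivial for $n=0$. For $n\geq1$, write $y=(\bar y,y_n)$ and
$u=(\bar u,u_n)$. Apply Proposition \ref{prop:ode} in the variable $y_n$, with
parameters $(x,\bar y)$, and attach the subscript $\gamma$ to the objects
belonging to a chart $\gamma$. Since the charts cover almost all of each fiber,
\begin{equation}\label{eq:iterate}
\cN_\sigma(x)\approx\max_\gamma\|\cM_\gamma(x,\cdot)\|_{(\bar u)}.
\end{equation}
For each pair $\iota=(\gamma,\theta)$ with $\theta\in\Theta_\gamma$, let
$D_\iota$ be the set of $(x,\bar y,z)$ such that $(x,\bar y)$ is in the base of
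$\gamma$, $z>0$, and
\[
t:=\theta L_\gamma(x,\bar y)+\log z\in J_{(x,\bar y)}.
\]
On $D_\iota$, let $\eta_\iota$ and $V_\iota$ be the values of $\gamma$ and
$V_\gamma$ at this $t$, and extend them by zero. Since $\theta$ is rational, $e^t$
is a definable function of $(x,\bar y,z)$. So $D_\iota$ and $\eta_\iota$ are
definable, and $V_\iota$ is a weight. The value of $G_\gamma$ at $t$ is
\begin{equation}\label{eq:Giota}
G_\iota(x,\bar y,z)=V_\iota(x,\bar y,z)^{u_n}
\prod_{i=1}^k\bigl|f_i(x,\bar y,\eta_\iota(x,\bar y,z))\bigr|^{a_i}.
\end{equation}
This is a product of powers of $k+1$ constructible functions that do not depend
on $\sigma$. The induction hypothesis applies to its mixed norm in $\bar y$, whose
tuple of exponents $(a,u_n,\bar u)$ is a permutation of $\sigma$.

\begin{proof}[Proof of Theorem \ref{thm:sup}]
We claim that
\[
\cN_\sigma(x)\approx\max_\iota\,\sup_{z>0}\|G_\iota(x,\cdot,z)\|_{(\bar u)}.
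\]
The inequality $\gtrsim$ follows from \eqref{eq:iterate} and Proposition
\ref{prop:one}(1). For $\lesssim$, use Proposition \ref{prop:one}(2), Fatou's
lemma and the triangle inequality. Here it matters that the sets $Z_\nu$ have
bounded cardinality and do not depend on $\bar y$.

Apply the induction hypothesis to \eqref{eq:Giota}, with parameters $(x,z)$. It
gives weights $V_{\iota,l,j}$ such that
\[
\cN_\sigma(x)\approx\max_{\iota,l}\ \sup_{\bar y,z}\
F_a(x,\bar y,\eta_\iota)\,V_\iota^{u_n}\prod_{j<n}V_{\iota,l,j}^{u_j}.
\]
The expression on the right vanishes off $D_\iota$. On $D_\iota$, the definable
map $(x,\bar y,z)\mapsto(x,\bar y,\eta_\iota)$ is injective. Transport the weights
to its image and extend them by zero. This gives the required tuples of weights on
$E\times\RR^n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:diagram} and \ref{thm:quad}]
Let $\mathcal G$ be the finite family of functions
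$G_\iota(x,\bar y,e^{j/N_\gamma})$, where $\iota=(\gamma,\theta)$ and
$|j|\leq N_\gamma$. A function of finite mixed norm is finite almost everywhere.
So by \eqref{eq:iterate} and Proposition \ref{prop:one}(1) and (3),
$\cN_\sigma(x)$ is finite if and only if both of the following hold.
\begin{enumerate}
\item[(a)] Each $\cM_\gamma(x,\cdot)$ is finite almost everywhere.
\item[(b)] $\|G(x,\cdot)\|_{(\bar u)}<\infty$ for each $G\in\mathcal G$.
\end{enumerate}
In that case $\cN_\sigma(x)$ is comparable to
$\max_{G\in\mathcal G}\|G(x,\cdot)\|_{(\bar u)}$, with constants depending only on
$\sigma$. Applying the induction hypothesis to each $G\in\mathcal G$ proves
Theorem \ref{thm:quad}.

By the induction hypothesis, condition (b) has the form required in Theorem
\ref{thm:diagram}. By Proposition \ref{prop:one}(4), condition (a) says that
$\sigma\in\sH_\omega$ whenever $g_\omega(x,\cdot)$ is not zero almost everywhere
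on $\RR^{n-1}$. Here $\omega$ runs over the indices belonging to all charts, and
each $\sH_\omega$ is read as an admissible half-space in $[0,\infty)^{k+n}$. Apply
Theorem \ref{thm:quad} to the single function $g_\omega$, with all exponents equal
to $0$. The norm in question is $0$ if $g_\omega(x,\cdot)=0$ almost everywhere,
and is $1$ otherwise. So $g_\omega(x,\cdot)=0$ almost everywhere if and only if
the constructible function
\[
\sum_l|g_\omega(x,\eta_l(x))|^2\prod_jW_{l,j}(x)
\]
vanishes at $x$. Thus (a) also has the required form.

Finally, suppose that each $|f_i|$ is a weight. Then so are the absolute values
of the $k+1$ functions in \eqref{eq:Giota}, and by induction the functions
describing (b) can be chosen definable. The $g_\omega$ can be chosen definable as
well. The zero locus of the last displayed function is then definable, and we
replace that function by the characteristic function of the complement.
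\end{proof}

\section{Counterexamples}\label{s:counter}

This section shows that polynomial boundedness and the sign condition $a_i\geq0$
are both needed, as are two features of the conclusions.

\begin{assertion}
Let $\cR$ be any o-minimal expansion of the real field. The finiteness statement
of Corollary \ref{cor:CM} holds for $\cR$ if and only if $\cR$ is polynomially
bounded.
\end{assertion}

\begin{proof}
One direction is the corollary. If $\cR$ is not polynomially bounded, then it
defines the exponential function \cite{Mil2}, and hence defines $f(x,y)=y^{-x}$
on $(0,\infty)\times(0,1)$. For this function, $\LC(f,1,x)=(0,1/x)$.
\end{proof}

Negative powers of a positive definable function $h$ are covered by our theorems,
since $1/h$ is definable. For constructible functions they are not.

\begin{assertion}
For $x>0$ and $y\in(0,1)^2$, consider the positive constructible function
\[
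\phi(x,y)=y_1^2+(\log y_2-x\log y_1)^2.
\]
For $p>0$, the integral $\int\phi(x,y)^{-p}\,dy$ is finite if and only if
$p<1+x/2$. Thus Theorem \ref{thm:diagram} fails in every $\cR$ if negative
exponents $a_i$ are allowed.
\end{assertion}

\begin{proof}
The domain has finite measure, so we may assume that $p>1/2$. Substitute
$y_2=y_1^xe^\tau$. On the region $|\tau|\geq1$ we have $\phi\geq1$. The rest of
the range of $\tau$ lies between $(-1,0)$ and $(-1,1)$, so up to constants
depending on $p$ it contributes
\[
\int_0^1y_1^x\int_0^1(y_1^2+\tau^2)^{-p}\,d\tau\,dy_1
\approx\int_0^1y_1^{x+1-2p}\,dy_1.\qedhere
\]
\end{proof}

The weights in Theorem \ref{thm:sup} cannot be taken definable, even when $f$ is.
Indeed, a supremum of definable functions is definable, whereas
$\int_1^xdy/y=\log x$ is not comparable to a definable function as $x\to\infty$,
by Fact \ref{fact:asym}. Lastly, the finite maximum of Theorem \ref{thm:quad}
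cannot have the uniform constant of Theorem \ref{thm:sup}. For $f(y)=1/y$ on
$(1,\infty)$ and $\sigma=(a,1)$, we have $\cN_\sigma=1/(a-1)$ when $a>1$, while any
such maximum stays bounded as $a\to1$.

\end{document}
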